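\documentclass[secthm]{elsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\op{\operatorname}
\def\fq{\mathbb{F}_q}
\def\kb{\overline{k}}
\def\pr#1{\mathbb P^{#1}}
\def\GL{\op{GL}}
\def\Fix{\op{Fix}}
\def\lcm{\op{lcm}}
\def\ga{\gamma}
\def\sg{\sigma}
\def\la{\lambda}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\mm{\boldsymbol{\mu}}
\def\tb{\overline{t}}
\def\Fb{\overline{F}}
\def\Hb{\overline{H}}
\def\Pb{\overline{P}}
\def\T{\mathcal{T}}
\def\Tb{\overline{\mathcal{T}}}

\begin{document}

\begin{frontmatter}

\title{Orbits of rational $n$-sets of projective spaces: a product formula, integrality and the least period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t_N(n)$ and $\tb_N(n)$ be the numbers of $\op{PGL}_{N+1}(\fq)$-orbits of rational $n$-sets and $n$-multisets of $\pr N$. We give an explicit product formula that computes them in every dimension and characteristic. We deduce that, for all $N$ and $n$, they are given by polynomials in $q$ with integer coefficients that depend only on the class of $q$ modulo $\lcm(1,\dots,n)$. This answers a question of Mart\'i and Nart. The modulus is the least possible for all $N\ge2$, $n\ge5$, and the coefficients can be negative even for multisets.
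\end{abstract}

\end{frontmatter}

\section*{Introduction}
Unordered families of points of a projective space, taken up to projective equivalence, parameterize many classical objects, such as hyperelliptic curves and del Pezzo surfaces. Over a finite field $k=\fq$, the relevant families are those that Frobenius preserves as a whole, although it may permute their points. Such a family of $n$ points of $\pr N(\kb)$ is called a {\it rational $n$-set}, or a {\it rational $n$-multiset} if repetitions are allowed. We study the numbers $t_N(n)$ and $\tb_N(n)$ of their respective orbits under $\op{PGL}_{N+1}(k)$.

The numbers $t_1(n)$ were determined by L\'opez, Maisner, Nart and Xarles \cite{lmnx}. See \cite{nart} for the application to hyperelliptic curves and \cite{howe} for algorithms that list the orbits. The closest work to ours is that of Mart\'i and Nart \cite{mn}. For fixed $N$, their main theorem writes $\sum_nt_N(n)x^n$ and $\sum_n\tb_N(n)x^n$ as sums over certain {\it subtypes} of conjugacy classes, each of which contributes a weighted poset and a coefficient $M_\alpha$. They determine these ingredients for $N=1,2$. In those two cases the answer is a polynomial in $q$ with integer coefficients, once congruence conditions are imposed on $q$, and their paper ends by asking whether this holds for all $N$ and $n$. As far as we know, the question has remained open, and no explicit formula has been given for $N\ge3$.

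Two neighbouring problems are well understood. For {\it ordered} families of $k$-rational points the count is governed by Kac polynomials of star-shaped quivers \cite{hua,glr}, and no congruence conditions appear. For the orbits of general linear groups on their linear representations, polynomiality on residue classes is a theorem of Higman \cite{hig}.

Our main result (Theorem \ref{main}) is a single formula for all dimensions, in which no subtypes or posets occur. Put $L_n:=\lcm(1,\dots,n)$, and let $M$ be the prime-to-$p$ part of $L_n$, where $p$ is the characteristic of $k$. Then $\tb_N(n)$ is the coefficient of $u^{N+1}x^n$ in
$$
\exp\left(\sum_{s,j\ge1}\frac{\mu(j)}{sj}\,\frac{q^s-1}{M}\sum_{b\in\Z/M}\log \Hb_{\theta_{s,b}^{\,j}}(q^{sj},u^{sj},x^{sj})\right).
$$
Here $\theta_{s,b}$ is the permutation $i\mapsto q^si+b$ of $\Z/M$, and $\Hb_\theta$ is an explicit sum over tuples of partitions. There is a similar formula for $t_N(n)$. With its help we prove three statements.
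\begin{enumerate}
\item For all $N$ and $n$, the numbers $t_N(n)$ and $\tb_N(n)$ are given by polynomials in $q$ with integer coefficients that depend only on $q$ modulo $L_n$ (Theorem \ref{integral}). This answers the question of \cite{mn}, in all characteristics and with a modulus independent of $N$.
\item For every $N\ge2$ and $n\ge5$, the admissible moduli are exactly the multiples of $L_n$ (Theorem \ref{period}).
\item Kac polynomials have nonnegative coefficients \cite{hlr}, but the analogous statement for $\tb_N(n)$ is false (Theorem \ref{negative}).
\end{enumerate}

Section \ref{secfix} counts the families fixed by one automorphism. It is a variant of \cite[Sec.~2]{mn}, with a short proof based on Lang's theorem. Section \ref{secprod} contains the product formula. Factoring a sum over conjugacy classes according to eigenvalues is the idea behind the cycle index of Kung and Stong \cite{kung,stong} and behind Hua's formula \cite{hua}. In our problem different eigenvalues interact when their ratio is a root of unity of small order, so we factor over cosets of a group of roots of unity. Sections \ref{secint}, \ref{secper} and \ref{secneg} prove the three statements above.

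\noindent{\bf Conventions and notation. }We write $k=\fq$ for a finite field of characteristic $p$, $\kb$ for an algebraic closure, $k_e$ for the subfield of degree $e$ over $k$, and $\sg$ for the $q$-power Frobenius. We always put $d=N+1$. A positive integer $a$ is factored as $a=a_pa'$, with $a_p$ a power of $p$ and $p\nmid a'$. The M\"obius function is $\mu$, the group of $a$-th roots of unity in $\kb$ is $\mm_a$, and $Z(U,x)$ is the zeta function of a variety $U$ over $k$.

\section{Rational $n$-sets fixed by an automorphism}\label{secfix}
Let $\ga\in\GL_d(k)$. Denote by $\Fix(\ga^a)\subseteq\pr N$ the variety of fixed points of $\ga^a$, and by $U_m$ the locally closed subvariety of points whose $\ga$-orbit has length $m$. Thus $\Fix(\ga^a)=\coprod_{m|a}U_m$. All these varieties are stable under the group $\kb[\ga]^*$ of invertible polynomials in $\ga$.

\begin{lem}\label{lang}
Let $U\subseteq U_m$ be a subvariety defined over $k$ and stable under $\kb[\ga]^*$. For all $e\ge1$, the number of $\sg^e$-stable $\ga$-orbits in $U(\kb)$ is $|U(k_e)|$.
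\end{lem}
\begin{pf}
The orbit of $P$ is $\sg^e$-stable if and only if $\sg^e(P)=\ga^b(P)$ for some $0\le b<m$, and then $b$ is unique. So the required number is
$$
\frac1m\sum_{0\le b<m}\big|\{P\in U(\kb)\mid \sg^e(P)=\ga^b(P)\}\big|.
$$
The group $\kb[\ga]^*$ is commutative, and it is connected because it is open in a vector space. By Lang's theorem \cite{lang} it contains an element $g$ with $\sg^e(g)=\ga^bg$. The map $Q\mapsto g(Q)$ is a bijection from $U(k_e)$ onto the $b$-th set in the sum.\hfill{$\Box$}
\end{pf}

\begin{defn}
Let $L\ge1$. Let $F^L_\ga(x)$ be the generating function, with respect to $n$, of the number of $\ga$-invariant rational $n$-sets all of whose points lie in $\Fix(\ga^L)$. Define $t^L_N(n)$ by
$$
\sum_{n\ge0}t_N^L(n)x^n=\frac1{|\GL_d(k)|}\sum_{\ga\in\GL_d(k)}F^L_\ga(x).
$$
Define $\Fb^L_\ga(x)$ and $\tb^L_N(n)$ in the same way with multisets.
\end{defn}

The $\ga$-orbits in an invariant $n$-multiset have length at most $n$. The Cauchy--Frobenius formula therefore gives
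\begin{equation}\label{trunc}
t_N^L(n)=t_N(n),\qquad \tb^L_N(n)=\tb_N(n),\qquad\mbox{whenever }L_n\,|\,L.
\end{equation}

\begin{prop}\label{fixed}
We have $F^L_\ga(x)=\Fb^L_\ga(x)/\Fb^L_\ga(x^2)$ and
$$
\Fb_\ga^L(x)=\prod_{aj|L}Z(\Fix(\ga^a),x^{aj})^{\mu(j)},
$$
the product being taken over the pairs $(a,j)$ of positive integers with $aj\,|\,L$.
\end{prop}
\begin{pf}
Let $O$ run over the orbits of $\langle\ga,\sg\rangle$ in $\Fix(\ga^L)(\kb)$. Then $F_\ga^L=\prod_O(1+x^{|O|})$ and $\Fb^L_\ga=\prod_O(1-x^{|O|})^{-1}$, which gives the first identity. By Lemma \ref{lang}, $\sg$ has equally many orbits of each length on $U_m(\kb)$ and on the set of $\ga$-orbits of $U_m(\kb)$. Hence $\Fb^L_\ga(x)=\prod_{m|L}Z(U_m,x^m)$. Finally, M\"obius inversion gives $Z(U_m,y)=\prod_{aj=m}Z(\Fix(\ga^a),y)^{\mu(j)}$.\hfill{$\Box$}
\end{pf}

\section{A product formula for the generating function}\label{secprod}
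In this section we fix $L\ge1$ and put $M=L'$. For a partition $\nu$, with conjugate $\nu^*$ and with $m_h$ parts equal to $h$, put
$$
c_\nu(z):=z^{\sum_h(\nu^*_h)^2}\prod_{h\ge1}\prod_{i=1}^{m_h}(1-z^{-i}).
$$

\begin{defn}
Let $\theta$ be an affine permutation of $\Z/M$. A {\it $\theta$-pattern} is a map $\la$ from $\Z/M$ to the set of partitions which is constant on the orbits of $\theta$. We put
$$
|\la|:=\sum_{i\in\Z/M}|\la(i)|,\qquad c_{\theta,\la}(z):=\prod_{O\in(\Z/M)/\theta}c_{\la(O)}(z^{|O|}).
$$
For $a\,|\,L$, let $\mathcal C_a$ be the set of cosets of the subgroup of order $a'$ of $\Z/M$. It is permuted by $\theta$, and the function
$$
D_a(C):=\sum_{i\in C}\sum_{h\ge1}\min\{\la(i)_h,\,a_p\},\qquad C\in\mathcal C_a,
$$
is constant on the orbits of $\theta$. We put
\begin{equation}\label{localf}
\Fb_{\theta,\la}(z,x):=\prod_{aj|L}\ \prod_{O\in\mathcal C_a/\theta}\ \prod_{i=0}^{D_a(O)-1}\left(1-(z^ix^{aj})^{|O|}\right)^{-\mu(j)}.
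\end{equation}
Summing over all $\theta$-patterns, we define
$$
\Hb_\theta(z,u,x):=\sum_\la\frac{u^{|\la|}}{c_{\theta,\la}(z)}\,\Fb_{\theta,\la}(z,x),\qquad
H_\theta(z,u,x):=\sum_\la\frac{u^{|\la|}}{c_{\theta,\la}(z)}\,\frac{\Fb_{\theta,\la}(z,x)}{\Fb_{\theta,\la}(z,x^2)}.
$$
\end{defn}

\begin{thm}\label{main}
Let $\theta_{s,b}$ be the permutation $i\mapsto q^si+b$ of $\Z/M$, and put
$$
\Tb(z,u,x):=\exp\left(\sum_{s,j\ge1}\frac{\mu(j)}{sj}\,\frac{z^s-1}{M}\sum_{b\in\Z/M}\log \Hb_{\theta_{s,b}^{\,j}}(z^{sj},u^{sj},x^{sj})\right)\in\Q(z)[[u,x]].
$$
Define $\T$ in the same way with $H$ in place of $\Hb$. Then
$$
1+\sum_{N,n\ge0}t^L_N(n)u^{N+1}x^n=\T(q,u,x),\qquad
1+\sum_{N,n\ge0}\tb^L_N(n)u^{N+1}x^n=\Tb(q,u,x).
$$
In particular, if $L_n\,|\,L$, then $t_N(n)$ and $\tb_N(n)$ are the coefficients of $u^{N+1}x^n$ in $\T(q,u,x)$ and $\Tb(q,u,x)$, for all $N$.
\end{thm}
\begin{pf}
We treat multisets; the case of sets follows in the same way from the first identity of Proposition \ref{fixed}.

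The conjugacy classes of the groups $\GL_d(k)$, $d\ge0$, correspond to the $\sg$-invariant maps $\la$ of finite support from $\kb^*$ to partitions. Here $\la(\alpha)$ lists the sizes of the Jordan blocks with eigenvalue $\alpha$. The centralizer has order $\prod_Oc_{\la(O)}(q^{|O|})$, where $O$ runs over the $\sg$-orbits of $\kb^*$ \cite[Ch.~IV, \S2]{mac}.

Let $\ga$ belong to the class $\la$, and let $C=\alpha\mm_{a'}$ be a coset in $\kb^*$. Since $T^a-\alpha^a=\prod_{\beta\in C}(T-\beta)^{a_p}$, the space $V_C:=\op{Ker}(\ga^a-\alpha^a)$ has dimension
$$
\dim V_C=\sum_{\beta\in C}\sum_{h\ge1}\min\{\la(\beta)_h,\,a_p\}.
$$
The variety $\Fix(\ga^a)$ is the disjoint union of the projective spaces $\mathbb P(V_C)$, and $\sg(V_C)=V_{\sg(C)}$. Therefore
\begin{equation}\label{zetafix}
Z(\Fix(\ga^a),y)=\prod_O\ \prod_{0\le i<\dim V_C}\left(1-(q^iy)^{|O|}\right)^{-1},
\end{equation}
where $O$ runs over the $\sg$-orbits of cosets of $\mm_{a'}$, and $C\in O$.

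If $a\,|\,L$, each coset of $\mm_{a'}$ lies in one coset of $\mm_M$. By Proposition \ref{fixed} and (\ref{zetafix}), the quotient of $u^d\,\Fb^L_\ga(x)$ by the order of the centralizer is thus a product of factors indexed by the $\sg$-orbits of cosets of $\mm_M$. Each factor depends only on the restriction of $\la$ to the corresponding cosets. After summing over $\la$, our generating function becomes a product over these orbits.

Fix a generator $\zeta$ of $\mm_M$. If $A=\alpha\mm_M$ and $\sg^e(A)=A$, then $\sg^e$ acts on $A$, in the coordinate $i\mapsto\alpha\zeta^i$, by an affine permutation $\theta$. Put
$$
h_e(A):=\log\Hb_\theta(q^e,u^e,x^e).
$$
Another choice of $\alpha$ conjugates $\theta$ by a translation and gives the same series.

Suppose that the $\sg$-orbit of $A$ has length exactly $e$. The $\sg$-invariant maps on $A\cup\dots\cup\sg^{e-1}(A)$ then correspond to the $\theta$-patterns. The $\sg$-orbits of elements, or of cosets of $\mm_{a'}$, in this union correspond to $\theta$-orbits, with lengths multiplied by $e$. So the factor attached to the orbit of $A$ is $\exp h_e(A)$. By M\"obius inversion, the logarithm of the generating function is
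$$
\sum_{e\ge1}\frac1e\sum_{s|e}\mu(e/s)\sum_{\sg^s(A)=A}h_e(A).
$$

A coset $\alpha\mm_M$ is $\sg^s$-stable if and only if $\alpha^{q^s-1}=\zeta^b$ for some $b\in\Z/M$. In that case $\sg^s$ acts on it by $\theta_{s,b}$. Each $b$ comes from $q^s-1$ elements $\alpha$, and each coset has $M$ elements. Hence, for $e=sj$,
$$
\sum_{\sg^s(A)=A}h_e(A)=\frac{q^s-1}M\sum_{b\in\Z/M}\log\Hb_{\theta_{s,b}^{\,j}}(q^{sj},u^{sj},x^{sj}).
$$
This proves the formula. The last assertion follows from (\ref{trunc}).\hfill{$\Box$}
\end{pf}

\begin{cor}\label{class}
The series $\T,\Tb\in\Q(z)[[u,x]]$ depend on $k$ only through $L_p$ and the class of $q$ modulo $M$. In particular, they depend only on the class of $q$ modulo $L$.
\end{cor}
\begin{pf}
The first assertion is clear from the definitions. The class of $q$ modulo $L$ determines whether $p$ divides $L$, and it determines $p$ if it does. So it determines $L_p$ and $M$.\hfill{$\Box$}
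\end{pf}

\section{Integrality of the coefficients}\label{secint}
We now answer the question of Mart\'i and Nart. The denominators in Theorem \ref{main} are removed by means of the rationality of zeta functions. This device is familiar for varieties whose point count is a single polynomial (cf.\ \cite{katz}).

\begin{thm}\label{integral}
Let $N\ge0$, $n\ge1$, and let $q_0$ be a power of a prime $p$. There are unique polynomials $P,\Pb\in\Z[z]$ such that
$$
t_N(n)=P(q),\qquad\tb_N(n)=\Pb(q)
$$
for all powers $q$ of $p$ with $q\equiv q_0\pmod{L_n'}$. They depend only on $N$, $n$ and the class of $q_0$ modulo $L_n$.
\end{thm}
\begin{pf}
We treat $t_N(n)$; the proof for $\tb_N(n)$ is the same. Take $L=L_n$ and $k=\mathbb F_{q_0}$. Let $P_e\in\Q(z)$ be the coefficient of $u^dx^n$ in the series $\T$ attached to $k_e$. By Theorem \ref{main} and Corollary \ref{class}, it suffices to prove that $P_1\in\Z[z]$. Uniqueness is clear, since infinitely many $q$ are involved.

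The function $P_e$ depends only on $e$ modulo the order $h$ of $q_0$ in $(\Z/M)^*$. It takes integer values at the infinitely many integers $q_0^{e+ih}$, so it belongs to $\Q[z]$.

Let $I$ be the $k$-variety of pairs $(\ga,S)$, where $\ga\in\GL_d$ and $S$ is a $\ga$-invariant $n$-set. Put $g(z)=\prod_{i=0}^{d-1}(z^d-z^i)$. The Cauchy--Frobenius formula gives $|I(k_e)|=g(q_0^e)P_e(q_0^e)$. Write $gP_e=\sum_ic_i(e)z^i$. By periodicity, $c_i(e)=\sum_{\omega^h=1}n_{i,\omega}\,\omega^e$ for certain complex numbers $n_{i,\omega}$. Thus
$$
|I(k_e)|=\sum_{i,\omega}n_{i,\omega}\,(\omega q_0^i)^e\qquad\mbox{for all }e\ge1.
$$
The zeta function of $I$ is rational \cite{dwork}. So $e\mapsto|I(k_e)|$ is also a finite linear combination, with {\it integer} coefficients, of sequences $e\mapsto\alpha^e$ with $\alpha\in\mathbb C^*$. These sequences are linearly independent, and the numbers $\omega q_0^i$ are distinct. Hence all the $n_{i,\omega}$ are integers.

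The rational numbers $c_i(e)$ are therefore algebraic integers, so $gP_e\in\Z[z]$. Since $g$ is monic, $P_e\in\Z[z]$.\hfill{$\Box$}
\end{pf}

\section{The least period}\label{secper}
\begin{defn}
A positive integer $\Pi$ is a {\it period} of $t_N(n)$ if, for each class modulo $\Pi$, some polynomial in $q$ agrees with $t_N(n)$ at all prime powers $q$ in that class. Periods of $\tb_N(n)$ are defined likewise.
\end{defn}

\begin{thm}\label{period}
Let $N\ge2$ and $n\ge5$. The periods of $t_N(n)$, and those of $\tb_N(n)$, are exactly the multiples of $L_n$.
\end{thm}

The multiples of $L_n$ are periods by Theorem \ref{integral}. We prove the converse for sets and multisets at the same time, writing $t_N(n)$ for either number.

Suppose that $\Pi$ is a period and $L_n\nmid\Pi$. Then there is a prime $\ell$ whose largest power $m\le n$ does not divide $\Pi$. Since $n\ge5$, we have $m\ge3$. Put
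$$
L:=L_n/\ell,\qquad r:=n-m.
$$
By Dirichlet's theorem there is a prime $p>n$ with
$$
p\equiv1\pmod{\lcm(\Pi,L)},\qquad p\equiv1+m/\ell\pmod m.
$$
Thus $p\not\equiv1\pmod m$, and also $p\not\equiv-1\pmod m$ if $m\ge5$. From now on $q=p^e$.

Let $J$ be the $\mathbb F_p$-variety of pairs $(\ga,S)$ such that $\ga\in\GL_d$, and $S$ is a $\ga$-invariant $n$-set (or $n$-multiset) containing a $\ga$-orbit of length divisible by $m$. For a constructible subset $Y\subseteq J$ defined over $\mathbb F_p$, put
$$
w(Y):=|Y(\fq)|\big/|\GL_d(\fq)|.
$$
An integer between $1$ and $n$ fails to divide $L$ exactly when it is a multiple of $m$. Hence $w(J)=t_N(n)-t_N^L(n)$. By our assumption on $\Pi$ and by Corollary \ref{class},
\begin{equation}\label{single}
w(J)\mbox{ is given by a single rational function of }q=p^e\mbox{ for all }e\ge1.
\end{equation}
We shall contradict (\ref{single}) by comparing $e\equiv0$ and $e\equiv1$ modulo a sufficiently divisible integer. Subscripts $0$ and $1$ will refer to these two progressions.

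\subsection{A stratification of $J$}
Let $(\ga,S)$ be a geometric point of $J$. Let $O_1,\dots,O_s$ be the distinct $\ga$-orbits in $S$, of lengths $m_1,\dots,m_s$, with $m\,|\,m_1$. Then $m_2+\dots+m_s\le r$.

Choose a vector $v_i$ representing a point of $O_i$. It is an eigenvector of $\ga^{m_i}$, and $p\nmid m_i$. So it is a sum of eigenvectors of $\ga$, whose eigenvalues form a set $E_i$ contained in a coset of $\mm_{m_i}$. The ratios of elements of $E_i$ generate $\mm_{m_i}$; in particular $|E_1|\ge2$.

The span of $S$ is a direct sum of eigenspaces $W_\chi$, for $\chi\in\bigcup_iE_i$. Put
$$
d_\chi:=\dim W_\chi,\qquad n_\chi:=|\{i\mid\chi\in E_i\}|,\qquad\mbox{so that }1\le d_\chi\le n_\chi.
$$
Consider the bipartite graph that joins $i$ to $\chi$ when $\chi\in E_i$, and let $c$ be its number of connected components. A {\it stratum} of $J$ is obtained by fixing this graph, the $d_\chi$, the multiplicities of the orbits, and the ratios of eigenvalues within each $E_i$. There are finitely many strata.

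Let $f=\sum d_\chi$. Up to finitely many choices, and subject to open conditions, a point of a stratum is given by:
\begin{itemize}
\item the subspaces $W_\chi$, with $df-\sum d_\chi^2$ parameters;
\item the eigenvalues, with $c$ parameters;
\item the extension of $\ga$ to $\kb^d$, with $d(d-f)$ parameters;
\item the points $[v_i]$, with $\sum n_\chi d_\chi-s$ parameters.
\end{itemize}
So a nonempty stratum has dimension $d^2+D$, where
\begin{equation}\label{dim}
D=c-s+\sum_\chi d_\chi(n_\chi-d_\chi).
\end{equation}
Define
$$
\delta:=\max\{A(r-1-A)\mid A\in\Z,\ 0\le A\le d-2\}.
$$
Since $d\ge3$, we have $\delta\ge\max\{0,r-2\}$. If $r\in\{2,3,4\}$, then $\delta=r-2$.

\begin{lem}\label{bound}
Every stratum has $D\le\delta$, with the following possible exception: $r\in\{2,3,4\}$ divides $m$, $s=2$, $m_1=m$, $m_2=r$, the set $E_2$ is a full coset of $\mm_r$ contained in $E_1$, and $O_2$ lies in the span of $O_1$.
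\end{lem}
\begin{pf}
Let $h_\chi=|\{i\ge2\mid\chi\in E_i\}|$, so that $h_\chi\le s-1$. Put
$$
a_\chi=d_\chi-1\ge0,\quad b_\chi=h_\chi+1-d_\chi\ge0,\quad A=\sum a_\chi,\quad B=\sum b_\chi.
$$
Then $A+B=\sum h_\chi\le r$. Also $A\le d-2$, because there are at least two eigenvalues.

Adding an edge from the vertex $1$ to $\chi$ raises the sum in (\ref{dim}) by $d_\chi\ge1$ and lowers $c$ by at most one. Adding all such missing edges, we obtain
$$
D\le\sum_\chi(a_\chi+1)b_\chi-(s-1).
$$

Suppose that $a_\psi,b_\psi\ge1$ for some eigenvalue $\psi$. Then $s-1\ge a_\psi+b_\psi$, and $a_\chi+1\le A$ for all $\chi\ne\psi$. Hence
$$
D\le a_\psi(b_\psi-1)+A\sum_{\chi\ne\psi}b_\chi\le A(B-1)\le A(r-1-A)\le\delta.
$$

Otherwise $a_\chi b_\chi=0$ for all $\chi$, and $D\le B-(s-1)$. If $s\ge3$, this is at most $r-2\le\delta$. If $s=1$, or if $s=c=2$, then (\ref{dim}) gives $D=0$.

It remains to consider $s=2$, $c=1$. In this case
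$$
D=|\{\chi\in E_1\cap E_2\mid d_\chi=1\}|-1.
$$
Suppose that $D>\delta\ge\max\{0,r-2\}$. As $|E_2|\le m_2\le r$, we must have $r\ge2$, $|E_2|=m_2=r$, $E_2\subseteq E_1$, and $d_\chi=1$ on $E_2$. It follows that $m_1=m$, that $r\,|\,m$, that $d\ge r$, and that $O_2$ lies in the span of $O_1$. If $r\ge5$, the choice $A=2$ gives $\delta\ge2(r-3)\ge r-1=D$, a contradiction.\hfill{$\Box$}
\end{pf}

Let $Y\subseteq J$ be constructible, defined over $\mathbb F_p$, and of dimension at most $d^2+\delta$. The Lang--Weil estimate \cite{lw} gives
\begin{equation}\label{lweq}
w(Y)=\nu_e(Y)\,q^\delta+O(q^{\delta-1/2}),
\end{equation}
where $\nu_e(Y)$ counts the geometric components of dimension $d^2+\delta$ of the closure of $Y$ that are defined over $\fq$. Thus $\nu_0(Y)-\nu_1(Y)$ is the number of these components that are moved by the $p$-power Frobenius.

\begin{lem}\label{moved}
For each primitive $m$-th root of unity $\zeta$ there is a stratum $Y_\zeta$ with $D=\delta$ and $s=r+1$, which is disjoint from its image under the $p$-power Frobenius. If $r\ge1$, the $Y_\zeta$ are pairwise disjoint.
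\end{lem}
\begin{pf}
Choose $A$ attaining the maximum that defines $\delta$. We may take $A=0$ if $r\le1$, and $1\le A\le r-1$ if $r\ge2$.

Let $Y_\zeta$ consist of the pairs in which $S$ is formed by an orbit with $E_1=\{\chi,\chi\zeta\}$ and by $r$ distinct fixed points with eigenvalue $\chi$, with $d_\chi=A+1$ and $d_{\chi\zeta}=1$. This stratum is nonempty, and (\ref{dim}) gives
$$
D=1-(r+1)+(A+1)(r-A)=\delta.
$$
Frobenius sends $Y_\zeta$ to $Y_{\zeta^p}$. If $r\ge1$, the pair $(\ga,S)$ determines $\chi$ and $\zeta$, and $\zeta^p\ne\zeta$. If $r=0$, it determines $\{\zeta,\zeta^{-1}\}$. In that case $m=n\ge5$, so $\zeta^p\ne\zeta^{\pm1}$.\hfill{$\Box$}
\end{pf}

Two disjoint constructible sets cannot both be dense in the same component. So any $Y$ as in (\ref{lweq}) that contains the $Y_\zeta$ satisfies $\nu_0(Y)>\nu_1(Y)$.

\subsection{Proof of Theorem \ref{period}}
We shall use an elementary count. Let $g\in\fq[T]$ be monic, with $g(0)\ne0$ and $\deg g=h\le d$. Then
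\begin{equation}\label{cyclic}
\big|\{(\ga,v)\in\GL_d(\fq)\times\fq^d\mid v\mbox{ has minimal polynomial }g\}\big|=|\GL_d(\fq)|.
\end{equation}
Indeed, the independent vectors $v,\ga v,\dots,\ga^{h-1}v$ can be chosen in $\prod_{i<h}(q^d-q^i)$ ways. They determine $\ga$ on their span, and $\ga$ can then be extended in $\prod_{h\le i<d}(q^d-q^i)$ ways.

\medskip\noindent{\it Case 1: $r$ is not a divisor of $m$ belonging to $\{2,3,4\}$.} By Lemma \ref{bound}, (\ref{lweq}) applies to $Y=J$. Since $\nu_0(J)>\nu_1(J)$, this contradicts (\ref{single}).

\medskip\noindent{\it Case 2: $r\in\{2,3,4\}$ divides $m$, and $r<m$.} Let $J'$ be the set of pairs for which $S=O_1\cup O_2$, the lengths are $m$ and $r$, the orbit $O_2$ lies in the span of $O_1$, and $E_1$ contains the whole coset $C:=E_2\mm_r$. Put $J''=J\setminus J'$. By Lemma \ref{bound}, (\ref{lweq}) applies to $J''$. Moreover, $J''$ contains the $Y_\zeta$, since these have at least three orbits.

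To compute $w(J')$, consider the pairs $(E,C)$ with $C\subseteq E\subset\kb^*$, where $C$ is a coset of $\mm_r$, $|E|\le d$, and the ratios of $E$ generate $\mm_m$. At a rational point of $J'$ both orbits are $\sg$-stable, because their lengths differ. So $(E_1,C)$ is $\sg$-stable.

Fix a $\sg$-stable pair $(E,C)$. By Lemma \ref{lang} and (\ref{cyclic}), there are $|\GL_d(\fq)|/(q-1)$ rational pairs $(\ga,O_1)$ with $E_1=E$. For each of them, $O_2$ is chosen in the projective space $\pr{r-1}$ spanned by the eigenvectors belonging to $C$ in the span of $O_1$. By Lemma \ref{lang}, the number of choices is the number of rational points of this space whose orbit has length $r$. The points with shorter orbits form $r$ points if $r=2,3$, and two lines if $r=4$. So the number of choices is
$$
q+1-|C\cap\fq|\quad\mbox{if }r=2,\qquad q^{r-1}+q^{r-2}+O(q^{r-3})\quad\mbox{if }r=3,4.
$$

The group $\kb^*$ acts on the pairs $(E,C)$ by scaling, with finitely many classes and finite stabilizers. A $\sg$-stable class contains exactly $q-1$ pairs that are $\sg$-stable. Indeed, if $\sg(\xi)=\beta\xi$ and the stabilizer is $\mm_h$, then $\alpha\xi$ is $\sg$-stable for the $h(q-1)$ values of $\alpha$ with $\alpha^{q-1}\beta\in\mm_h$.

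Let $\kappa_e$ be the number of $\sg$-stable classes. If $r=2$, let $\kappa_e'$ be the analogous number for the pairs $(E,\chi)$ with $\pm\chi\in E$. If $r=3,4$, put $\kappa'_e=0$. As $\delta=r-2$, we obtain
$$
w(J)=\kappa_e\,q^{\delta+1}+\big(\kappa_e-\kappa_e'+\nu_e(J'')\big)q^\delta+O(q^{\delta-1/2}).
$$
Now (\ref{single}) forces
\begin{equation}\label{forced}
\kappa_0=\kappa_1,\qquad \nu_0(J'')-\nu_1(J'')=\kappa_0'-\kappa_1'.
\end{equation}
Since $\nu_0(J'')>\nu_1(J'')$, we must have $r=2$. Then $m\ge4$ is a power of $2$, and $\zeta^p=-\zeta$ for every primitive $m$-th root of unity $\zeta$.

If $m\ge8$ and $d\ge4$, Frobenius moves the class of $(\{1,-1,\zeta,\zeta^2\},\{1,-1\})$. This contradicts $\kappa_0=\kappa_1$.

If $m=4$ or $d=3$, the classes of pairs $(E,\chi)$ are represented by the $m/2$ pairs $(\{1,-1,\zeta\},1)$, all of which are moved, and possibly by $(\mm_4,1)$, which is not. Thus $\kappa_0'-\kappa_1'=m/2$.

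On the other hand, $J''$ contains the $m/2$ strata $Y_\zeta$. It also contains $m/2$ further strata $Y_\zeta'$, in which $E_1=\{\chi,-\chi,\chi\zeta\}$ and $S$ consists of $O_1$ and the two fixed points in its span with eigenvalues $\chi$ and $\chi\zeta$. These strata have $D=0=\delta$. They are pairwise disjoint, because $\chi$ is the only one of those two eigenvalues whose negative lies in $E_1$. Frobenius sends $Y_\zeta'$ to $Y'_{-\zeta}$. Hence $\nu_0(J'')-\nu_1(J'')\ge m$, which contradicts (\ref{forced}).

\medskip\noindent{\it Case 3: $r=m\in\{3,4\}$.} Since $n=2m<\ell m$, we have $m=3$, $n=6$ and $\delta=1$. Let $J'$ be the set of pairs for which $S$ consists of two distinct orbits of length $3$ that span the same $3$-dimensional space $W$. Again (\ref{lweq}) applies to $J''=J\setminus J'$, and $J''$ contains the $Y_\zeta$.

At a rational point of $J'$, the characteristic polynomial of $\ga_{|W}$ is $T^3-\alpha$ for some $\alpha\in\fq^*$. Fix $\alpha$, and let $\tau_i$ be the number of $k_i$-rational points of $\mathbb P(W)$ represented by cyclic vectors. According to the factorization of $T^3-\alpha$, the pair $(\tau_1,\tau_2/\tau_1)$ is
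$$
\big((q-1)^2,(q+1)^2\big),\qquad(q^2-1,\,q^2-1)\qquad\mbox{or}\qquad(q^2+q+1,\,q^2-q+1).
$$
By (\ref{cyclic}) there are $|\GL_d(\fq)|/((q-1)\tau_1)$ rational pairs $(\ga,W)$. By Lemma \ref{lang}, each of them carries $\binom{\tau_1}2+\frac12(\tau_2-\tau_1)$ rational sets $S$. Therefore
$$
w(J')=\frac1{q-1}\sum_{\alpha\in\fq^*}\frac{\tau_1+\tau_2/\tau_1-2}2=q^2+O(1).
$$
So $w(J)=q^2+\nu_e(J'')\,q+O(q^{1/2})$. Since $\nu_0(J'')>\nu_1(J'')$, this contradicts (\ref{single}) and completes the proof.\hfill{$\Box$}

\begin{rem}
Neither hypothesis of Theorem \ref{period} can be dropped.

An automorphism of $\pr1$ of order $m>1$ fixes at most two points, and its other orbits have length $m$. Hence, for $n\ge3$, we have $t_1(n)=t_1^L(n)$ with $L=n(n-1)(n-2)$. For example, $210$ is a period of $t_1(7)$, whereas $L_7=420$.

For $n=4$ and $q$ odd, the count used in Case 2 shows that $t_N(4)-t_N^6(4)$ is the number of $\sg$-stable scaling classes of sets $E$ with $|E|\le d$ whose ratios generate $\mm_4$. All these classes are stable, since every subset of $\Z/4$ is a translate of its negative. For $q$ even, the polynomial of Theorem \ref{integral} depends only on $q$ modulo $3$. So $6$ is a period of $t_N(4)$, whereas $L_4=12$.
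\end{rem}

\section{Negative coefficients}\label{secneg}
For sets, negative coefficients are already visible in the expression for $t_2(7)$ in \cite[Sec.~5]{mn}. Multisets are parameterized by a projective variety, and the analogy with Kac polynomials suggests that the polynomials $\Pb$ might have nonnegative coefficients. We show that this is not the case.

\begin{thm}\label{negative}
Let $\Pb_n$ be the polynomial of Theorem \ref{integral} for $\tb_4(n)$ and $q_0=2^{51}$. Then $\Pb_n(0)<0$ for infinitely many $n$.
\end{thm}
\begin{pf}
The point of this choice of $q_0$ is that
$$
R:=q_0-1=7\cdot103\cdot2143\cdot11119\cdot131071
$$
is a product of five distinct primes $\ell_1,\dots,\ell_5$, all greater than $5$. Put $M=q_0^{60}-1$ and $L=8M$. Each $\ell_i$ divides $L$ exactly once.

We shall prove that $C(x):=\sum_n\Pb_n(0)x^n$ is a rational function whose poles are roots of unity, with a pole of order at most $5$ at $x=1$, and a pole of order $6$ at a primitive $R$-th root of unity $\xi\in\mathbb C$. This suffices. Indeed, if almost all $\Pb_n(0)$ were nonnegative, we would have
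$$
|C(\rho\xi)|\le C(\rho)+O(1)=O\big((1-\rho)^{-5}\big)\qquad\mbox{as }\rho\to1^-.
$$

\medskip\noindent{\it Step 1: an expression for $C(x)$.} Fix $n$, and let $q$ be one of the infinitely many powers of $2$ congruent to $q_0$ modulo $\lcm(M,L_n')$. The order of every element of $\GL_5(\fq)$ divides $8(q^{60}-1)$. So every orbit length not exceeding $n$ divides $L$, and $\tb_4(n)=\tb_4^L(n)$. By Theorem \ref{main}, $\sum_n\Pb_n(z)x^n$ is the coefficient of $u^5$ in the series $\Tb$ attached to $q_0$ and $L$.

Expanding the exponential and the logarithms, we write this coefficient as
\begin{equation}\label{ufive}
\frac{z-1}M\sum_{b\in\Z/M}\ \sum_{|\la|=5}\frac{\Fb_{\theta_{1,b},\la}(z,x)}{c_{\theta_{1,b},\la}(z)}
\end{equation}
plus a finite $\Q(z)$-linear combination of products $\prod_i\Fb_{\theta_i,\la_i}(z^{e_i},x^{e_i})$, with $\sum e_i|\la_i|=5$ and $1\le|\la_i|\le4$.

Put $f_{\theta,\la}(x):=\Fb_{\theta,\la}(0,x)$. By (\ref{localf}), $\Fb_{\theta,\la}/f_{\theta,\la}$ belongs to $1+z\Z[x][[z]]$. Taking the constant term of the Laurent expansion in $z$, we see that $C(x)$ is a $\Q[x]$-linear combination of the corresponding functions $f_{\theta_{1,b},\la}(x)$ and $\prod_if_{\theta_i,\la_i}(x^{e_i})$.

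\medskip\noindent{\it Step 2: orders of the poles.} Let $\la$ be a $\theta$-pattern with support $\Lambda\subset\Z/M$, where $1\le|\Lambda|\le5$. Let $o(a)$ be the number of $\theta$-orbits $O$ of cosets in $\mathcal C_a$ that meet $\Lambda$. Then $f_{\theta,\la}(x)$ is the product of the factors $(1-x^{aj|O|})^{-\mu(j)}$, over $aj\,|\,L$ and over these orbits.

Its order of pole at $x=1$ is $\sum_{aj|L}\mu(j)o(a)=o(L)=1$. As our products have at most five factors, $C$ has a pole of order at most $5$ at $x=1$.

Let $1\le e\le5$. Since $|O|\le5$, the factor $1-x^{eaj|O|}$ vanishes at $\xi$ if and only if $R\,|\,aj$. Put $\ell_X=\prod_{i\in X}\ell_i$. By inclusion--exclusion, the order of pole of $f_{\theta,\la}(x^e)$ at $\xi$ is
$$
\omega=\sum_{X\subseteq\{1,\dots,5\}}(-1)^{|X|}\,o(L/\ell_X).
$$

Let $K_i$ be the simplicial complex on $\Lambda$ whose faces are the subsets contained in one residue class modulo $\ell_i$, and let $K=\bigcup_iK_i$. For a $\theta$-stable subcomplex $K'$, put
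$$
\varepsilon(K'):=\sum_h(-1)^h\dim H_h(K',\Q)^\theta.
$$
This number can be computed on invariant chains, so it satisfies inclusion--exclusion. For $X\ne\emptyset$, the complex $\bigcap_{i\in X}K_i$ is a disjoint union of simplices, one for each class modulo $\ell_X$ that meets $\Lambda$. Its value of $\varepsilon$ is therefore $o(L/\ell_X)$. Hence
$$
\omega=1-\varepsilon(K)\le\dim H_1(K,\Q)^\theta+\dim H_3(K,\Q)^\theta.
$$

If $H_3(K,\Q)\ne0$, then $K$ is the boundary of a $4$-simplex and $\omega\le1$. Otherwise $\omega\le\binom{|\Lambda|-1}2$, which is less than $|\Lambda|$ when $|\Lambda|\le4$. So the products outside (\ref{ufive}) have poles of order less than $5$ at $\xi$.

The terms of (\ref{ufive}) have $\omega\le6$. Equality requires that $K$ be the complete graph on five vertices, with no triangles filled in, and that $\theta$ act trivially on $H_1(K,\Q)$. In that case $\theta$ preserves every $3$-cycle of the graph, so it fixes $\Lambda$ pointwise.

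\medskip\noindent{\it Step 3: the terms with $\omega=6$.} For such a term $c_{\theta,\la}(z)=(z-1)^5$. Since $\theta=\theta_{1,b}$ fixes $\Lambda$ pointwise, the differences of elements of $\Lambda$ are killed by $q_0-1=R$.

Each $K_i$ has at most two edges, and $K$ has ten. So each $K_i$ has exactly two edges, and each edge lies in exactly one $K_i$. The difference of the ends of an edge of $K_i$ then has order $R/\ell_i$. Consequently $o(a)=1$ if $R\,|\,a$, $o(a)=3$ if $\gcd(a,R)=R/\ell_i$ for some $i$, and $o(a)=5$ otherwise. All these terms thus give the same function
$$
f_{\theta,\la}(x)=\frac{\prod_{i=1}^5(1-x^{R/\ell_i})^2}{(1-x)^5(1-x^R)^6},
$$
and each contributes $f_{\theta,\la}(x)/M$ to $C(x)$. In particular they cannot cancel.

It remains to exhibit one such term. Take $b=0$. By the Chinese remainder theorem, the subgroup of order $R$ of $\Z/M$ contains elements $y_v$, for $v\in\Z/5$, such that $y_v\equiv y_{v'}\pmod{\ell_i}$ if and only if $v=v'$ or $v+v'\equiv i\pmod5$. The pattern of size $5$ supported on these elements has $\omega=6$. Hence $C$ has a pole of order exactly $6$ at $\xi$.\hfill{$\Box$}
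\end{pf}

This argument needs five eigenvalues, because $\binom{d-1}2>d$ only for $d\ge5$. It says nothing about the signs of the coefficients of $\tb_2(n)$ and $\tb_3(n)$, and we leave that question open.

\end{document}
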